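\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tl}{\widetilde{\lambda}}

\title[Minimal sets of mapping classes]
{Translation distances and minimal sets of mapping classes for Thurston's asymmetric metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of the actions of mapping classes on
Teichm\"uller space with Thurston's asymmetric metric. The translation distance
of any mapping class is the logarithm of its largest dilatation. Whenever it is
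positive, it is attained and there is an invariant geodesic, so that
pseudo-hyperbolic mapping classes do not exist. We describe the set where it is
attained by explicit inequalities on distances between horoballs. We deduce
which pseudo-Anosov maps have a unique axis, and we give a pseudo-Anosov map
with no invariant stretch line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed connected oriented surface with finitely many points
(possibly none) removed, and $\chi(S)<0$. We regard its Teichm\"uller space $\T$
as the space of isotopy classes of complete hyperbolic metrics of finite area.
Thurston's asymmetric metric is
\[
d_L(X,Y)=\log\sup_\gamma \frac{\ell_Y(\gamma)}{\ell_X(\gamma)},
\]
where $\gamma$ runs over the essential simple closed curves. By \cite{Th}, it is
a geodesic metric, and $e^{d_L(X,Y)}$ is the least Lipschitz constant of a
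homeomorphism $X\to Y$ homotopic to the identity.

The mapping class group $\Mod$ acts isometrically, with
$\ell_{\varphi X}(\gamma)=\ell_X(\varphi^{-1}\gamma)$. For $\varphi\in\Mod$, put
\[
a(\varphi)=\inf_{X}d_L(X,\varphi X),\qquad
\Min(\varphi)=\{X: d_L(X,\varphi X)=a(\varphi)\}.
\]
An \emph{axis} of $\varphi$ is a path $r:\R\to\T$ with $d_L(r(s),r(t))=t-s$ for
$s\le t$, and $\varphi r(t)=r(t+\tau)$ for some $\tau>0$.

Let $\sigma$ be the canonical reducing multicurve of $\varphi$ (possibly empty),
and let $S_j$ be the components of $S\setminus\sigma$. The first return map
$\varphi^{n_j}$ to $S_j$ is periodic or pseudo-Anosov. Set $K_j=1$ in the first
case, and let $K_j^{n_j}$ be its dilatation in the second. We write
$K=K(\varphi)=\max_j K_j$. Bers \cite{Bers} showed that the translation distance
$b(\varphi)$ for the Teichm\"uller metric is $\log K$, and that for $K>1$ it is
attained only if $\varphi$ is pseudo-Anosov.

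Liu, Papadopoulos, Su and Th\'eret \cite{LPST} began the corresponding study for
$d_L$. When $a(\varphi)=0$, they call $\varphi$ \emph{elliptic} if
$\Min(\varphi)\ne\emptyset$ and \emph{parabolic} otherwise. When $a(\varphi)>0$,
the two cases are called \emph{hyperbolic} and \emph{pseudo-hyperbolic}. They
identified the elliptic and the parabolic classes, proved that pseudo-Anosov
classes are hyperbolic and have a power preserving a stretch line, and built a
reducible hyperbolic example by doubling. They asked whether
$a(\varphi)=a(\varphi^{-1})=b(\varphi)$ always holds, what the type of a reducible
class with a pseudo-Anosov component is, and whether every hyperbolic class
preserves a geodesic.

Papadopoulos and Su \cite{PS} later pointed out a gap in the proof given in
\cite{LPST} that $a(\varphi)=\log K$ for pseudo-Anosov $\varphi$. They proved that
any $\varphi$ has a power with $a(\varphi^n)=n\log K$. For a pseudo-Anosov map of
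a closed surface, an axis is provided by the generalized stretch lines of
Calderon and Farre \cite{CF}, along laminations whose complementary polygons are
regular. Regular polygons also appear in a proof of the Nielsen--Thurston
classification by means of $d_L$ announced by Horbez and Tao \cite{HT}. We know
that work only from lecture slides, and it may overlap with ours.

Our first theorem answers the questions of \cite{LPST}.

\begin{theorem}\label{thm:main}
For every $\varphi\in\Mod$,
\[a(\varphi)=a(\varphi^{-1})=b(\varphi)=\log K(\varphi).\]
If $K(\varphi)>1$, then $\Min(\varphi)$ is non-empty and is the union of the axes
of $\varphi$.
\end{theorem}

The classification is therefore as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
Elliptic & Parabolic & Hyperbolic & Pseudo-hyperbolic\\
\hline
finite order & infinite order, $K=1$ & $K>1$ & does not occur\\
\hline
\end{tabular}
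\end{center}
In contrast with Bers' theorem, neither reducing curves nor twists about them
prevent the infimum from being attained.

We next determine $\Min(\varphi)$. Suppose $K>1$. Let $\lambda$ be the union of
the stable laminations of the components with $K_j=K$, and let $\Sigma$ be the
completion of $S\setminus\lambda$. Its boundary consists of finitely many leaves,
which are asymptotic in pairs along \emph{spikes}. A \emph{shape} $P$ is an
isotopy class of hyperbolic structures on $\Sigma$ (complete, of finite area, with
geodesic boundary), together with a horoball centred at each spike, such that in
the universal cover the horoballs at the two ends of each boundary leaf are
tangent. The point of tangency is the \emph{midpoint} of the leaf. An \emph{arc}
is a geodesic of $\Sigma$ from a spike to a spike, not necessarily simple. For an
arc $\alpha$, let $\delta_P(\alpha)$ be the signed distance along $\alpha$ between
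the horoballs at its ends.

If a component of $\lambda$ is orientable, we may move all its midpoints by the
same signed distance along the leaves. A shape obtained from $P$ by such moves is
a \emph{slide} of $P$. If no component is orientable, the only slide of $P$ is $P$.

Let $\N$ be the set of combinations, with positive coefficients, of the unstable
measured laminations of the components with $K_j=K$. In \S\ref{s:shape} we
associate a point $X(P,\nu)\in\T$ to each shape $P$ and each $\nu\in\N$.

\begin{theorem}\label{thm:min}
If $K=K(\varphi)>1$, then
\[
\Min(\varphi)=\bigl\{X(P,\nu):\ \varphi\nu=K\nu,\ \
\delta_P(\varphi^{-1}\alpha)\le K\delta_P(\alpha)\text{ for all arcs }\alpha\bigr\}.
\]
Moreover, $X(P,\nu)=X(P',\nu')$ if and only if $\nu=\nu'$ and $P'$ is a slide of $P$.
\end{theorem}

\begin{theorem}\label{thm:pa}
Let $\varphi$ be pseudo-Anosov.
\begin{enumerate}
\item The axis of $\varphi$ is unique if and only if either $S$ is the
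once-punctured torus, or each component of $\Sigma$ is an ideal triangle or a
once-punctured monogon.
\item Suppose that $S$ is closed, $\lambda$ is non-orientable and $\varphi$
preserves each spike. Then $\Min(\varphi)$ is homeomorphic to
$\R\times\prod_i A_{p_i-3}$, where the $p_i$ are the numbers of sides of the
components of $\Sigma$ and $A_m$ is the associahedron of dimension $m$.
\end{enumerate}
\end{theorem}

It was also left open in \cite[\S4]{LPST} whether every pseudo-Anosov class
preserves a stretch line. The answer is no.

\begin{theorem}\label{thm:stretch}
Suppose $K(\varphi)>1$.
\begin{enumerate}
\item Some positive power of $\varphi$ has a stretch line as an axis if and only
if the mapping class of $\Sigma$ induced by $\varphi$ has finite order.
\item If no component of $\lambda$ is orientable, then $\varphi$ has a stretch line
as an axis if and only if it preserves an ideal triangulation of $\Sigma$. For
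$\varphi$ pseudo-Anosov, this means that the first return map to each unpunctured
polygon of $\Sigma$ rotates it with order at most $3$.
\item On the closed surface of genus $4$ there is a pseudo-Anosov class which
preserves no stretch line.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} rests on a simple observation. If the
horoballs of a shape do not overlap, all the stretching can be done inside them.
The rest of $\Sigma$ is then free to absorb the twists, which cost little when the
reducing curves are short.

Several of our tools have earlier sources. Describing a surface by a transverse
foliation and the geometry of $S\setminus\lambda$ is the point of view of
\cite{CF}, where the foliation is the orthogeodesic one. The stretching of a spike
and the method of Proposition \ref{prop:exist} are Thurston's \cite{Th}, and the
numbers $e^{\delta_P/2}$ are Penner's lambda lengths \cite{Pen}. Stretch maps on
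pieces other than triangles are constructed in \cite{AD,HP}. Pan and Wolf
\cite{PW} study optimal Lipschitz maps to trees and describe the union of the
geodesics between two points.

\begin{questions}
We leave two points open.
\begin{enumerate}
\item Is $\Min(\varphi)$ contractible whenever $K(\varphi)>1$?
\item Proposition \ref{prop:stretch} decides in all cases whether a stretch line
is an axis. What is its combinatorial form when $\lambda$ has orientable components?
\end{enumerate}
\end{questions}

\section{Laminations and stretch lines}\label{s:prelim}

In this section we fix notation and list the known results that we use.
Measured laminations always have compact support.

Each pseudo-Anosov component $S_j$ carries a stable and an unstable measured
lamination, $\lambda_j$ and $\nu_j$. They are minimal and uniquely ergodic, with
no closed or isolated leaves. The lamination $\lambda_j$ cuts $S_j$ into ideal
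polygons, once-punctured ideal polygons, and one crown for each boundary curve
\cite{CB,FLP}. We normalize the measures so that, when $\varphi(S_j)=S_{j'}$,
\[
i(\lambda_j,\nu_j)=1,\qquad \varphi\lambda_j=K_j^{-1}\lambda_{j'},\qquad
\varphi\nu_j=K_j\nu_{j'}.
\]

Let $\mu$ be a geodesic lamination whose complement consists of ideal triangles,
and which contains a non-zero measured lamination. Foliating the spikes of these
triangles by horocycles gives a measured foliation $F_\mu(X)$, whose transverse
measure is arc length on $\mu$. We identify it with a measured lamination by
discarding the closed leaves around the cusps. For the following facts see
\cite{Th,Papa,PT}.

\begin{enumerate}[(S1)]
\item Let $\nu$ be a measured lamination. Suppose that every leaf of $\nu$ crosses
$\mu$ infinitely often, and that every leaf of $\mu$ not going to a cusp crosses
$\nu$ infinitely often. Then $\nu=F_\mu(X)$ for a unique $X\in\T$. For each
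measured lamination $\eta\subset\mu$ we have $\ell_X(\eta)=i(\eta,\nu)$.
\item The \emph{stretch line} $(X_t)$ defined by $F_\mu(X_t)=e^t\nu$ is a geodesic,
and it converges to $[\nu]$ in Thurston's boundary as $t\to+\infty$. For $t>0$, a
measured lamination $\eta$ satisfies $\ell_{X_t}(\eta)=e^t\ell_{X_0}(\eta)$ if and
only if $\eta\subset\mu$.
\item If $f:X\to Y$ is $k$-Lipschitz and homotopic to the identity, and
$\ell_Y(\eta)=k\ell_X(\eta)$, then $f$ maps each leaf of $\eta$ onto the
corresponding leaf and multiplies arc length on it by $k$.
\end{enumerate}

We also use that a geodesic lamination has zero area and meets transverse arcs in
null sets, and that the directions of disjoint geodesics depend in a Lipschitz way
on the point.

The arguments in the next lemma are those of \cite{Bers} and \cite{LPST}.

\begin{lemma}\label{lem:axis}
Suppose $K>1$.
\begin{enumerate}
\item $d_L(X,\varphi^nX)\ge n\log K$ for all $X$ and all $n\ge1$.
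\item If $d_L(X,\varphi X)=\log K$, then $X$ lies on an axis.
\item Every axis is contained in $\Min(\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda=\sum_{K_j=K}\lambda_j$ we have
$\ell_{\varphi^nX}(\lambda)=K^n\ell_X(\lambda)$, which gives (1). For (2),
concatenate the translates of a geodesic from $X$ to $\varphi X$. The part between
$\varphi^mX$ and $\varphi^nX$ has length $(n-m)\log K$, so it is a geodesic by (1).
For (3), let $X$ lie on an axis and let $Y$ be arbitrary. Then
\[n\,d_L(X,\varphi X)=d_L(X,\varphi^nX)\le d_L(X,Y)+n\,d_L(Y,\varphi Y)+d_L(Y,X).\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Hyperbolic structures with prescribed shape}\label{s:shape}

In this section we construct the surfaces $X(P,\nu)$ and compare them. We need a
little more generality than in the introduction. Fix any non-empty
$\varphi$-invariant set $J$ of pseudo-Anosov components, and put
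\[
\lambda=\sum_{j\in J}\lambda_j,\qquad
\N=\Bigl\{\sum_{j\in J}c_j\nu_j: c_j>0\Bigr\}.
\]
The surface $\Sigma$, its shapes, arcs and slides are defined as before. The class
$\varphi$ acts on shapes, and $\delta_{\varphi P}(\alpha)=\delta_P(\varphi^{-1}\alpha)$.

Let $\Gamma=\pi_1(S)$, and let $\tl_X\subset\widetilde X=\HH$ be the lift of
$\lambda$. The group $\Gamma$ acts cocompactly on $\tl_X$. The closures of the
components of $\HH\setminus\tl_X$ are called \emph{gaps}. In a spike of a shape we
use coordinates $(u,t)$, where $t$ is the signed depth in the horoball, $u$ ranges
over an interval $[0,w]$, and the metric is $dt^2+e^{-2t}du^2$.

For $\nu\in\N$, let $T_\nu$ be the completion of the $\R$-tree dual to $\nu$. Each
leaf $l$ of $\tl$ projects onto a line $L_l\subset T_\nu$. We use two standard
properties.

\begin{enumerate}[(T1)]
\item For $\nu=\sum c_j\nu_j$ and $\nu'=\sum c_j'\nu_j$, there is an equivariant
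bi-Lipschitz homeomorphism $I:T_\nu\to T_{\nu'}$. It maps the line of each leaf of
$\tl_j$ to the line of the same leaf, multiplying lengths by $c_j'/c_j$.
\item Each gap $U$ determines a point $v_U\in T_\nu$, which is the only fixed point
of any non-trivial element stabilizing $U$. Each spike of $U$ determines an end of
$T_\nu$, and the rays from $v_U$ to these ends meet pairwise only at $v_U$.
\end{enumerate}

Both are visible in the flat structures defined by the pairs $(\lambda_j,\nu_j)$,
with $\lambda_j$ horizontal. The tree is assembled from the spaces of vertical
leaves of the lifted components, glued at points. The point $v_U$ is the image of
the singular points or punctures corresponding to $U$, and the rays are the images
of the horizontal separatrices.

We say that $(X,\pi)$ is \emph{adapted} to $\nu$ if $\pi:\tl_X\to T_\nu$ is
equivariant, Lipschitz for the distance of $\HH$, and isometric on each leaf. By
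cocompactness, $\pi$ is at bounded distance from the natural projection, so
$\pi(l)=L_l$.

By (T2), each boundary leaf of a gap $U$ has exactly one point sent to $v_U$.
Parametrize the two sides $p,q$ of a spike by arc length from these points. Then
$\pi p(t)=\pi q(t)$ for $t\ge0$. There is a number $c$ with
$d(p(t),q(t+c))\to0$, and $c=0$ because $\pi$ is Lipschitz. So $p(0)$ and $q(0)$ lie
on one horocycle centred at the spike. These points are therefore the midpoints of
a shape, which we call the \emph{shape of} $(X,\pi)$.

If $(X,\pi)$ and $(X',\pi')$ are adapted to $\nu$ and $\nu'$, the \emph{comparison
map} $h:\tl_X\to\tl_{X'}$ sends each leaf to the corresponding leaf and is defined
by $\pi'h=I\pi$. It is equivariant, preserves midpoints, and multiplies arc length
on $\tl_j$ by $c_j'/c_j$.

\begin{lemma}\label{lem:compare}
Suppose that $1\le c_j'/c_j\le k$ for all $j\in J$, and that $h$ is $k$-Lipschitz on
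the boundary of every gap. Then $h$ is $k$-Lipschitz, and $d_L(X,X')\le\log k$.
\end{lemma}

\begin{proof}
First, $h$ is continuous. If $x_n\to x$, the leaves through $hx_n$ converge to the
leaf through $hx$, so they contain points $z_n\to hx$. Then
$d(z_n,hx_n)=d(\pi'z_n,I\pi x_n)\to0$. By cocompactness, $h$ sends pairs of points
at bounded distance to pairs at bounded distance.

Next, $h$ is locally Lipschitz. We write $C$ for constants independent of the
points considered. Let $x\in l_1$ and $y\in l_2$ be points on distinct leaves, at
distance $r<1/2$, and let $R=\log(1/r)$. The two points of $l_1$ at distance $R$
from $x$ are within $C$ of $l_2$, since the leaves are disjoint. Their images are
thus within $C$ of $h(l_2)$, and they lie on either side of $hx$, at distance at
least $R$ from it. Along $h(l_1)$, the hyperbolic sine of the distance to $h(l_2)$
solves the equation $\phi''=\phi$. Hence there is $z\in h(l_2)$ with
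$d(hx,z)\le C/\cosh R\le Cr$. Finally,
\[
d(z,hy)=d(\pi'z,\pi'hy)\le d(\pi'z,\pi'hx)+d(I\pi x,I\pi y)\le Cr.
\]
So $d(hx,hy)\le Cr$.

Now let $x,y$ be any points on distinct leaves. The set $E=[x,y]\cap\tl_X$ is
compact and null. Extend $h|_E$ to $[x,y]$ by mapping each complementary interval
affinely to a geodesic segment. This gives a Lipschitz path whose speed is at most
$k$ outside $E$. Therefore $d(hx,hy)\le k\,d(x,y)$. For $\gamma\in\Gamma$ it follows that
\[
\ell_{X'}(\gamma)=\lim_n\tfrac1n d(hx,\gamma^nhx)
\le k\lim_n\tfrac1n d(x,\gamma^nx)=k\,\ell_X(\gamma).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exist}
For each shape $P$ and each $\nu=\sum c_j\nu_j\in\N$, there is a unique point
$X=X(P,\nu)$ of $\T$ admitting a map $\pi$ such that $(X,\pi)$ is adapted to $\nu$
and has shape $P$. It satisfies
\[
\ell_X(\lambda_j)=c_j,\qquad \varphi X(P,\nu)=X(\varphi P,\varphi\nu).
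\]
\end{proposition}

\begin{proof}
For two such pairs, the comparison map is isometric on the boundary of each gap.
So the two surfaces are equal, by Lemma \ref{lem:compare} with $k=1$. The formula
for $\varphi X(P,\nu)$ follows from this uniqueness. We prove existence in two steps.

\emph{Step 1: one adapted pair.} Choose an ideal triangulation $\Delta$ of $\Sigma$,
with vertices at the spikes and punctures, and let $\mu=\lambda\cup\Delta$. Each
end of a leaf of $\mu$ either goes to a cusp or is contained in, or asymptotic to,
some $\lambda_j$. So (S1) gives $X_0$ with $F_\mu(X_0)=\nu$ and
$\ell_{X_0}(\lambda_j)=c_j$. Up to completion, the leaf space of the lifted
horocyclic foliation is $T_\nu$ with a ray attached for each lifted cusp. The
projection of $\widetilde X_0$ to this leaf space is $1$-Lipschitz and is isometric
on the leaves of $\widetilde\mu$. The leaves of $\tl$ avoid the added rays.
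Collapsing these rays gives an equivariant Lipschitz map
\begin{equation}\label{eq:q0}
q_0:\widetilde X_0\to T_\nu
\end{equation}
whose restriction to $\tl$ is adapted to $\nu$. Let $P_0$ be its shape.

\emph{Step 2: changing the shape.} Take $t_0$ so large that the regions
$\{t\ge t_0\}$ of the spikes are disjointly embedded in both $P_0$ and $P$. Choose a
bi-Lipschitz homeomorphism $g:P_0\to P$ respecting the markings, which is isometric
on the boundary leaves, preserves the midpoints, and has the form
$(u,t)\mapsto(\omega u,t)$ on $\{t\ge t_0\}$. Here $\omega>0$ is a constant depending
on the spike.

We claim that each point of $X_0$ has an orientation-preserving bi-Lipschitz chart
$D$ with values in $\HH$, such that $Dg^{-1}$ is a local isometry off $\lambda$, and
$D$ sends segments of leaves isometrically to geodesic segments. This is clear for
points outside $\lambda$.

Let $x\in\lambda$ lie on no boundary leaf. A small neighbourhood of $x$ meets
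$\Sigma$ only in the regions $\{t>t_0+1\}$. It is foliated by the leaves of
$\lambda$ and the geodesics $u=\mathrm{const}$, with a Lipschitz direction field.
The orthogonal trajectory through $x$ is a $C^{1,1}$ curve, which we parametrize by
arc length $s$. Outside a null set it consists of horocyclic arcs, so its geodesic
curvature is $\kappa(s)=\pm1$ almost everywhere. In Fermi coordinates $(s,z)$ about
this curve, the metric of $X_0$ and the pull-back of the metric of $P$ are
\[
dz^2+e^{2\kappa(s)z}ds^2\qquad\text{and}\qquad dz^2+\omega(s)^2e^{2\kappa(s)z}ds^2,
\]
where $\omega(s)$ takes finitely many positive values. Put $\hat s=\int\omega\,ds$.
Solving the Frenet equations, we get a $C^{1,1}$ curve in $\HH$ with arc length
$\hat s$ and curvature $\kappa(s(\hat s))$. Its Fermi coordinates $(\hat s,z)$ are
bi-Lipschitz near the curve, and in them the metric of $\HH$ is the second metric
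above. This defines $D$.

If $x$ lies on a boundary leaf, use this construction on the side away from the
adjacent gap, and use $g$ on the other side. Both maps are isometric on the leaf,
so they can be glued along it. The claim is proved.

The transition maps between these charts are bi-Lipschitz, and their derivatives
are isometric almost everywhere. They are therefore local isometries. The charts
thus define a hyperbolic structure $X$ which is bi-Lipschitz to $X_0$, hence
complete and of finite area. In $X$ the leaves of $\lambda$ are geodesics with
unchanged arc length, and the complement of $\lambda$ is $P$. The restriction of
$q_0$ is still Lipschitz, so it is adapted to $\nu$, with shape $P$.
\end{proof}

\begin{lemma}\label{lem:slide}
$X(P,\nu)=X(P',\nu')$ if and only if $\nu=\nu'$ and $P'$ is a slide of $P$.
\end{lemma}

\begin{proof}
The flow along an oriented component of $\lambda$ is Lipschitz at each fixed time.
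Composing $\pi$ with it gives an adapted map whose shape is the corresponding
slide. Conversely, if the surfaces are equal, the lengths of the $\lambda_j$ give
$\nu=\nu'$. The comparison map is then continuous and translates each leaf. By
minimality, its displacement is constant on each $\lambda_j$. When this constant is
non-zero, the direction of the displacement orients $\lambda_j$.
\end{proof}

The following criterion turns the Lipschitz condition into inequalities on arcs.

\begin{proposition}\label{prop:criterion}
Let $k\ge1$. The comparison map from $X(P,\nu)$ to $X(P',k\nu)$ is $k$-Lipschitz if
and only if $\delta_{P'}(\alpha)\le k\,\delta_P(\alpha)$ for all arcs $\alpha$.
\end{proposition}

\begin{proof}
Let $p,q$ be distinct boundary leaves of a gap, parametrized from their midpoints.
Let $\delta_{\pm\pm}$ be the signed distance between the horoballs at
$p(\pm\infty)$ and $q(\pm\infty)$, with the value $-\infty$ if these points coincide.

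Use the hyperboloid model, with the sign for which $\cosh d(x,y)=\langle x,y\rangle$.
We have $p(s)=e^su_++e^{-s}u_-$ and $q(t)=e^tv_++e^{-t}v_-$ for null vectors
$u_\pm,v_\pm$. The horoballs are the sets $\langle\,\cdot\,,u_\pm\rangle\le\frac12$ and
$\langle\,\cdot\,,v_\pm\rangle\le\frac12$, so that
$2\langle u_\pm,v_\pm\rangle=e^{\delta_{\pm\pm}}$. Writing $d=d(p(s),q(t))$, we obtain
\begin{equation}\label{eq:cosh}
2\cosh d=\sum_{\pm,\pm}e^{\pm s\pm t+\delta_{\pm\pm}}.
\end{equation}
The distance $d'$ between the images of $p(s)$ and $q(t)$ is given by the same
formula, with $ks$, $kt$ and the numbers $\delta'_{\pm\pm}$ of $P'$. If $d'\le kd$
for all $s,t$, then letting $s,t\to\pm\infty$ gives
$\delta'_{\pm\pm}\le k\delta_{\pm\pm}$. This proves necessity.

Conversely, assume these inequalities, and let $x_1,\dots,x_4$ be the terms of the
sum in \eqref{eq:cosh}. Each is at most $e^d$. Indeed, the signed distances from any
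point to two horoballs add up to at least the signed distance between the horoballs.
At the point $p(s)$, these distances are $\mp s$ and at most $d\mp t$. Since
$\sum x_i=e^d+e^{-d}$, the vector $(e^d,e^{-d},0,0)$ majorizes $(x_1,\dots,x_4)$.
Karamata's inequality for the convex function $x^k$ gives
\[
2\cosh d'\le\sum x_i^k\le e^{kd}+e^{-kd}.
\]
So $d'\le kd$, and Lemma \ref{lem:compare} applies.
\end{proof}

\section{Maps with a pseudo-Anosov component}\label{s:main}

In this section we prove Theorem \ref{thm:main}.

If $K=1$, then $a(\varphi)\le2b(\varphi)=0$ by Wolpert's inequality \cite{Wol}, as
observed in \cite{LPST}. In that case the infimum is attained exactly when
$\varphi$ fixes a point, that is, when it has finite order. Since
$K(\varphi^{-1})=K(\varphi)$, Lemma \ref{lem:axis} reduces the theorem to the
following statement.

\begin{proposition}
Suppose $K>1$. For every sufficiently small $\epsilon>0$, there is $X\in\T$ with
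$d_L(X,\varphi X)\le\log K$ in which all curves of $\sigma$ have length $\epsilon$.
\end{proposition}

\begin{proof}
We apply \S\ref{s:shape} with $J$ the set of \emph{all} pseudo-Anosov components.

\emph{A topological model.} Cut $\Sigma$ along $\sigma$. The resulting surface
$\Sigma'$ consists of polygons, once-punctured polygons, crowns, and the periodic
components of $\varphi$. The class induced by $\varphi^{-1}$ on $\Sigma'$ is
represented by a homeomorphism $\psi$ of finite order. Parametrize the boundary
circles by $\R/\mathbb Z$ so that $\psi$ acts on them isometrically, and recover
$\Sigma$ by gluing them in pairs by isometries. On $\Sigma$, the class
$\varphi^{-1}$ is then represented by $\psi\circ\tau$, where $\tau$ is supported in
one collar $\R/\mathbb Z\times[0,1]$ for each curve $\gamma$ of $\sigma$, and has
there the form
\[\tau(\theta,s)=(\theta+b_\gamma(1-s),s).\]
The real numbers $b_\gamma$ are chosen modulo $1$ to make $\psi\circ\tau$ compatible
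with the gluing, and their integer parts account for the Dehn twists. They depend
on no metric.

\emph{The shape.} Give $\Sigma'$ a $\psi$-invariant hyperbolic structure in which
all boundary circles are geodesics of length $\epsilon$, parametrized at constant
speed. On the periodic components, lift a structure with suitable boundary lengths
from the quotient orbifold. On the other pieces take the regular structure, which
has a rotation permuting the spikes cyclically. Choose the horoballs invariant
under this rotation, with consecutive ones tangent. Gluing gives a shape $P$.

Consider the universal cover of a piece with $p$ spikes, and two spikes that are
$m$ steps apart. The value of $e^{\delta_P/2}$ on the arc joining them is
\begin{equation}\label{eq:regular}
\frac{\sin(m\pi/p)}{\sin(\pi/p)},\qquad m,\qquad
\frac{\sinh(m\epsilon/2p)}{\sinh(\epsilon/2p)}
\end{equation}
for a polygon, a punctured polygon and a crown respectively. All these numbers are
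at least $1$. In a crown, the distance from the horoballs to the closed boundary
geodesic is $-\log\sinh(\epsilon/2p)$. To check the last two assertions about
crowns, lift this geodesic to the imaginary axis of the upper half-plane. The
horoballs are then based at the points $e^{m\epsilon/p}$, with Euclidean radii
$e^{m\epsilon/p}\sinh(\epsilon/2p)$.

Hence, for small $\epsilon$, the regions $\{t\ge0\}$ of the spikes and the collars
of width $1$ about $\sigma$ are embedded and have pairwise disjoint interiors.

\emph{The map.} Define $\rho:P\to P$ by $\rho(u,t)=(u,K_jt)$ in the region
$\{t\ge0\}$ of each spike of $\lambda_j$, and by the identity elsewhere. Its
derivative multiplies the two coordinate directions by $e^{-(K_j-1)t}$ and $K_j$,
so $\rho$ is $K$-Lipschitz. Realize $\tau$ in the collars of width $1$, where the
metric is $ds^2+\epsilon^2\cosh^2s\,d\theta^2$. Its Lipschitz constant is at most
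$1+\epsilon\cosh(1)\max|b_\gamma|$, which is less than $K$ for small $\epsilon$. As
the supports of $\tau$ and $\rho$ are disjoint, $\psi\circ\tau\circ\rho$ is a
$K$-Lipschitz self-map of $P$ representing $\varphi^{-1}$.

Equivalently, it is a $K$-Lipschitz map $P\to\varphi P$ respecting the markings. It
preserves midpoints and multiplies arc length by $K_j$ on the boundary leaves of
$\lambda_j$. Let $\nu=\sum\nu_j$ and $X=X(P,\nu)$, so that
$\varphi X=X(\varphi P,\sum K_j\nu_j)$. On the boundary of each gap, the lift of our
map agrees with the comparison map from $X$ to $\varphi X$. Since gaps are convex,
Lemma \ref{lem:compare} gives $d_L(X,\varphi X)\le\log K$.
\end{proof}

\section{The minimal set}\label{s:min}

In this section we prove Theorem \ref{thm:min}. From now on $K>1$ and
$J=\{j:K_j=K\}$. The last assertion of the theorem is Lemma \ref{lem:slide}.

If $(P,\nu)$ satisfies the stated conditions, then
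$\varphi X(P,\nu)=X(\varphi P,K\nu)$ and $\delta_{\varphi P}\le K\delta_P$. By
Proposition \ref{prop:criterion}, Lemma \ref{lem:compare} and Theorem
\ref{thm:main}, the point $X(P,\nu)$ lies in $\Min(\varphi)$.

Conversely, let $X\in\Min(\varphi)$, and put $c_j=\ell_X(\lambda_j)$. If
$\varphi(S_j)=S_{j'}$, then $Kc_j=\ell_{\varphi X}(\lambda_{j'})\le Kc_{j'}$. So
$c_j$ is constant along each cycle of components, and $\nu=\sum c_j\nu_j$ satisfies
$\varphi\nu=K\nu$. We construct a map adapted to $\nu$ by the limiting procedure
used by Franks \cite{Fr} to obtain semiconjugacies.

There is a $K$-Lipschitz homeomorphism of $X$ representing $\varphi^{-1}$. Let $f$
be a lift of it, and let $\Phi$ be the automorphism of $\Gamma$ with
$f\gamma=\Phi(\gamma)f$. By (S3), $f$ maps leaves of $\tl_X$ onto leaves and
multiplies arc length by $K$. Since $\varphi\nu=K\nu$, there is a homothety $H$ of
$T_\nu$, of ratio $K$, with $H\gamma=\Phi(\gamma)H$.

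Take $X_0$ and $q_0$ as in \eqref{eq:q0}. Let $\beta:\widetilde X\to\widetilde X_0$
be an equivariant bi-Lipschitz homeomorphism, and put $q=q_0\beta$. The map $\beta$
sends each leaf to within a bounded distance of the corresponding leaf, on which
$q_0$ is isometric. Long segments of leaves of $\lambda_j$ equidistribute uniformly,
by unique ergodicity. So for $x,y$ on a common leaf of $\tl_j$, the ratio
$d(\beta x,\beta y)/d(x,y)$ tends to $\ell_{X_0}(\lambda_j)/\ell_X(\lambda_j)=1$,
uniformly as $d(x,y)\to\infty$. Hence, for such points,
\begin{equation}\label{eq:asym}
d(qx,qy)=(1+o(1))\,d(x,y).
\end{equation}

Consider the maps
\[\pi_n=H^{-n}\circ q\circ f^n:\ \tl_X\to T_\nu.\]
They are equivariant, and their Lipschitz constants are at most that of $q$. The
distance between $\pi_1$ and $\pi_0$ is bounded by some $C$, by cocompactness, so
the distance between $\pi_{n+1}$ and $\pi_n$ is at most $CK^{-n}$. Thus $\pi_n$
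converges to an equivariant Lipschitz map $\pi$, and $\pi f=H\pi$. For $x,y$ on a
common leaf, \eqref{eq:asym} gives
\[
d(\pi x,\pi y)=\lim_n K^{-n}d(qf^nx,qf^ny)=d(x,y).
\]
So $(X,\pi)$ is adapted to $\nu$, and $X=X(P,\nu)$, where $P$ is its shape.

The universal cover of $\varphi X$ is $\widetilde X$ with $\Gamma$ acting through
$\Phi$. Regard $T_{K\nu}$ as $T_\nu$ with its metric multiplied by $K$. Then
$(\varphi X,H^{-1}\pi)$ is adapted to $K\nu$ and has shape $\varphi P$. The relation
$H^{-1}\pi f=\pi$ says that $f$ restricts to the comparison map, which is therefore
$K$-Lipschitz. Proposition \ref{prop:criterion} gives
$\delta_{\varphi P}\le K\delta_P$, as required. \qed

\section{Pseudo-Anosov maps}\label{s:pa}

In this section we prove Theorem \ref{thm:pa}. Here $\N$ is a single ray, and
$\Sigma$ consists of ideal polygons with $p_i$ sides and once-punctured ideal
polygons with $q_i$ sides.

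We use Penner's coordinates \cite{Pen}. A shape of a polygon is given by the values
of $\delta$ on the diagonals of a triangulation, which are arbitrary. A shape of a
punctured polygon is given by the signed distances from the spike horoballs to a
horoball at the puncture, up to a common additive constant. So the shapes form a
Euclidean space of dimension
\[N=\sum(p_i-3)+\sum(q_i-1).\]

\begin{proof}[Proof of (1)]
The length of $\lambda$ is multiplied by $K$ over one period of an axis $r$, and by
at most $e^t$ in time $t\ge0$. Hence $\ell_{r(t)}(\lambda)=e^t\ell_{r(0)}(\lambda)$,
and $r$ meets each level set of $\ell(\lambda)$ exactly once. By Theorems
\ref{thm:main} and \ref{thm:min}, the axis is thus unique if and only if the shapes
with $\delta_{\varphi P}\le K\delta_P$ are all slides of one another.

The regular shape $P_0$ is $\varphi$-invariant. By \eqref{eq:regular},
$\delta_{P_0}\ge\log2$ on all arcs other than the boundary leaves, on which every
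$\delta_P$ vanishes. As $P\to P_0$, the number $\sup|\delta_P-\delta_{P_0}|$ tends to
$0$. For a punctured polygon this follows from the formula
$e^{\delta/2}=|x_m-x_n|/\sqrt{d_md_n}$, where $x_n$ and $d_n$ are the base points and
the diameters of the horoballs in the upper half-plane, with the puncture at
$\infty$. Consequently every $P$ near $P_0$ satisfies
$\delta_{\varphi P}\le K\delta_P$.

The slides of a shape form a line if $\lambda$ is orientable and a point otherwise.
So the axis is unique if and only if either $N=0$, or $N=1$ and $\lambda$ is
orientable. In the second case all the $p_i$ and $q_i$ are even, so $\Sigma$ is a
single quadrilateral or a single punctured bigon. Then $S$ has area $2\pi$, which
rules out the quadrilateral and forces $S$ to be the once-punctured torus.
Conversely, on that surface $\lambda$ is orientable and $\Sigma$ is a punctured bigon.
\end{proof}

\begin{proof}[Proof of (2)]
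Now $\varphi$ fixes every arc, and the inequalities of Theorem \ref{thm:min} become
$\delta_P\ge0$. For a $p$-gon, the numbers $e^{\delta_P/2}$ satisfy the Ptolemy
relations and are equal to $1$ on the sides. This identifies the space of shapes
with the totally positive region of the cluster algebra of type $A_{p-3}$. Gunawan
and Muller \cite{GM} proved that the part of this region where all cluster variables
are at least $1$ is homeomorphic to the associahedron.

So $(P,t)\mapsto X(P,e^t\nu)$ is a bijection from $\prod A_{p_i-3}\times\R$ onto
$\Min(\varphi)$. For fixed $P$ it is a geodesic, by Proposition
\ref{prop:criterion}. It is continuous in $P$, uniformly in $t$, because for nearby
shapes the map $g$ in Step 2 of Proposition \ref{prop:exist} can be chosen with
bi-Lipschitz constant close to $1$. It is proper, because $\ell(\lambda)$ is
proportional to $e^t$. Hence it is a homeomorphism.
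\end{proof}

\section{Invariant stretch lines}\label{s:stretch}

In this section we prove Theorem \ref{thm:stretch}.

For an ideal triangulation $\Delta$ of $\Sigma$, let $P_\Delta$ be the shape obtained
by gluing ideal triangles with zero shears. Its midpoints are the points where the
inscribed circles of the triangles touch the boundary. In each gap, the lift of
$\Delta$ is part of the Farey tessellation determined by one boundary leaf and its
midpoint. So $P_\Delta$ determines $\Delta$. Clearly $\varphi P_\Delta=P_{\varphi\Delta}$.

\begin{lemma}\label{lem:farey}
If $\mu=\lambda\cup\Delta$ and $F_\mu(X)=\nu\in\N$, then $X=X(P_\Delta,\nu)$.
\end{lemma}

\begin{proof}
Consider the projection to the leaf space from Step 1 of Proposition
\ref{prop:exist}, and a gap $U$. By (T2), the rays corresponding to the cusps of $U$
are attached at $v_U$. Each triangle of $U$ projects onto a tripod whose ends are
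given by spikes or cusps of $U$, so by (T2) the centre of this tripod is $v_U$. Thus
the unfoliated central regions of all these triangles project to $v_U$. The
projection is injective on each edge, so the central regions of adjacent triangles
touch their common edge at the same point. The shears are therefore zero, and the
midpoints are those of $P_\Delta$.
\end{proof}

\begin{proposition}\label{prop:stretch}
The stretch lines which are axes of $\varphi$ are the lines
$t\mapsto X(P_\Delta,e^t\nu)$ such that $\varphi\nu=K\nu$ and $P_{\varphi\Delta}$ is a
slide of $P_\Delta$.
\end{proposition}

\begin{proof}
These lines are stretch lines by Lemma \ref{lem:farey}, and axes by Lemma
\ref{lem:slide}. Conversely, let $(X_t)$ be a stretch line along $\mu$ which is an
axis, so that $\varphi X_t=X_{t+\log K}$. By (S2), $\lambda\subset\mu$. Any measured
lamination $\eta\subset\mu$ satisfies
$\ell_{X_0}(\varphi^{-n}\eta)=K^n\ell_{X_0}(\eta)$. If $\eta$ were disjoint from
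$\lambda$, it would meet only components with $K_j<K$, and these lengths would grow
at an exponential rate smaller than $K$ \cite{FLP}. So the only minimal compact
sublaminations of $\mu$ are the components of $\lambda$. The remaining leaves are
then isolated and end in spikes or cusps, and they form an ideal triangulation
$\Delta$ of $\Sigma$.

Let $\nu=F_\mu(X_0)$. By (S2), $\varphi$ fixes $[\nu]$. We have
$i(\nu,\lambda_j)=\ell_{X_0}(\lambda_j)>0$ for $j\in J$, and
$i(\varphi\nu,\lambda)=K\,i(\nu,\lambda)$. So $\varphi\nu=K\nu$. It follows that
$i(\nu,\sigma)=0$, so $\nu$ splits along $\sigma$. On each component, its
restriction is multiplied by $K^{n_j}$ under the first return map. It is therefore a
multiple of $\nu_j$ if $j\in J$, and zero otherwise. The weights on $\sigma$ vanish
for the same reason. Thus $\nu\in\N$, and $X_t=X(P_\Delta,e^t\nu)$ by Lemma
\ref{lem:farey}. Finally, $X(P_{\varphi\Delta},K\nu)=\varphi X_0=X(P_\Delta,K\nu)$, and
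we apply Lemma \ref{lem:slide}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
(1) Slides do not change the hyperbolic structure of $\Sigma$. So if a stretch line
is an axis of $\varphi^n$, then $\varphi^n$ is represented on $\Sigma$ by an isometry
of $P_\Delta$, and has finite order there. Conversely, a power of $\varphi$ which is
trivial on $\Sigma$ preserves every $\Delta$.

(2) In the absence of orientable components, the condition of Proposition
\ref{prop:stretch} reads $\varphi\Delta=\Delta$. Suppose that $\varphi$ is
pseudo-Anosov. A punctured polygon has a rotation-invariant triangulation, obtained
by joining the puncture to every spike. If a non-trivial rotation preserves a
triangulation of an unpunctured polygon, it preserves the diagonal or the triangle
containing its centre, so its order is $2$ or $3$. Conversely, for these orders,
join the spikes of one orbit and triangulate the remaining polygons equivariantly.
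A triangulation invariant under the first return map is then transported by
$\varphi$ to the other polygons of the cycle.

(3) A hyperbolic matrix in $\mathrm{SL}_2(\mathbb Z)$ congruent to the identity
modulo $2$ induces a pseudo-Anosov map of the sphere
$(\R^2/\mathbb Z^2)/\pm1$, fixing each of its four one-pronged singular points. Take
the cyclic cover of degree $5$ branched over these points, with local monodromies
$1,1,1,2$. It has genus $4$. The map lifts, and its lifts are pseudo-Anosov with four
five-pronged singular points. In particular their laminations are non-orientable.
After composing with a deck transformation, we get a lift $\varphi$ which rotates the
prongs at one singular point with order $5$. By (2), no stretch line is an axis of
$\varphi$ or of $\varphi^{-1}$. Since $\varphi$ has no fixed point in $\T$, any stretch
line that it preserved would be an axis of one of the two.
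\end{proof}

\end{document}
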